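\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newtheorem{enonce}{}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lem}[enonce]{Lemma}
\newtheorem{cor}[enonce]{Corollary}
\newtheorem{prop}[enonce]{Proposition}
\newtheorem{rema}[enonce]{Remark}

\title{A short proof of the Gallot-Tanno Theorem for closed pseudo-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matveev and Mounoud proved that a closed connected pseudo-Riemannian manifold carrying a non-constant solution of the Gallot-Tanno equation is, up to a constant factor, Riemannian of curvature $1$. We give a short self-contained proof. The signature is found by comparing the Hessians of the solution at its minimum and at its maximum. The curvature is found by showing that the squared norm of its deviation from constant curvature is convex along the gradient flow. No splitting of the cone is needed, and the Riemannian theorem of Gallot and Tanno is not used.
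\end{abstract}

\section{Introduction.}

\subsection{Main result}
Let $g$ be a smooth metric of arbitrary signature on a manifold $M$, with Levi-Civita connection $D$, and let $c\in\R$. The Gallot-Tanno equation for a function $\alpha:M\to\R$ requires that, for all vectors $X,Y,Z$,
\begin{equation}\label{one}
DDD\alpha(X,Y,Z)+c\,\bigl(2D\alpha(X)\,g(Y,Z)+D\alpha(Y)\,g(X,Z)+D\alpha(Z)\,g(X,Y)\bigr)=0 .
\end{equation}
Here $DD\alpha$ is the Hessian and $DDD\alpha(X,Y,Z)=(D_XDD\alpha)(Y,Z)$. We give a new proof of the following theorem.

\begin{thm}[Matveev and Mounoud {\cite[Theorem 1]{MM}}]\label{pr}
Suppose that \eqref{one} has a non-constant solution $\alpha$ on a closed connected pseudo-Riemannian manifold $(M,g)$. Then $c\neq0$, and $c\cdot g$ is positive definite and has constant sectional curvature $1$.
\end{thm}

Besides elementary calculus and the existence of solutions of ordinary differential equations, the proof uses only the symmetries of the curvature tensor and the second Bianchi identity.

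\subsection{History and motivation}
Quadratic forms on $\R^{n+1}$, restricted to the unit sphere, solve \eqref{one} with $c=1$. Obata \cite{Ob} raised the problem of characterizing the sphere by this property. Gallot \cite{Ga} and Tanno \cite{Ta} solved it for complete Riemannian metrics and $c>0$, and Hiramatu \cite{Hi} excluded $c\le0$ on closed Riemannian manifolds.

For indefinite metrics, compactness does not give completeness. Closed complete manifolds were treated by Matveev \cite{Ma}, after related work of Alekseevsky et al \cite{ACGL}. Without completeness, Mounoud \cite{Mo} showed that the curvature is constant, and the full statement was obtained in \cite{MM}. It is applied there to geodesically equivalent metrics, to the projective Obata conjecture and to the holonomy of closed manifolds of constant curvature.

\subsection{Previous proofs}
For $c=1$, the proof in \cite{MM} has four stages. The solution $\alpha$ gives a parallel symmetric tensor on the cone $(\R_{>0}\times M,\,dr^2+r^2g)$. The generalized eigenspaces of this tensor split the tangent bundle of the cone. The two projectors of such a splitting give new solutions of \eqref{one}, whose extrema show that $g$ is Riemannian. Finally, the theorem of Gallot and Tanno is quoted. Fedorova and Rosemann \cite{FR} follow a similar plan for the K\"ahler analogue.

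The quoted theorem has a substantial proof of its own. Gallot deduces it from the flatness of a reducible cone over a complete manifold, which he proves by studying the totally geodesic leaves of the splitting; see \cite[\S4.1]{Le} for an account. Ornea and Verbitsky \cite[Theorem 5.18]{OV} recently sketched another proof of this flatness, based on metric geometry and de Rham's theorem.

From this work we keep the parallel tensor, which is due to Gallot and appears below as a conservation law along curves (lemma \ref{law} and remark \ref{cone}). We also keep the idea, from \cite{MM}, of using the sign of a Hessian at an extremum. We apply it to $\alpha$ itself, which removes the second and third stages.

The last stage is replaced by the identity \eqref{convex}, which we have not found in the literature. Its starting point is classical: the gradient of $\alpha$ lies in the nullity space of the curvature relative to the constant $1$ (see \cite{Ta}), and the second Bianchi identity is the usual tool for studying such spaces (see \cite{Gr}). The general idea of following a curvature tensor along a flow to show that it vanishes is also familiar in projective geometry, see for example \cite{NO}. None of the results of these papers is assumed below.

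\subsection{Organisation of the paper}
Section \ref{signature} shows that $c\cdot g$ is positive definite. Section \ref{curvature} establishes the convexity identity and completes the proof of theorem \ref{pr}.

\section{A conservation law and the signature of $c\cdot g$.}\label{signature}

Throughout this section $M$ is connected and $\alpha$ solves \eqref{one}, with $c$ arbitrary.

\begin{prop}\label{definite}
If $M$ is closed and $\alpha$ is not constant, then $c\ne0$ and $c\cdot g$ is positive definite.
\end{prop}

To compare the Hessians of $\alpha$ at two points, we join the points by a smooth curve $\gamma:[0,1]\to M$. Consider the following system for a function $s$ and a vector field $Y$ along $\gamma$, where a prime denotes the (covariant) derivative along $\gamma$:
\begin{equation}\label{ode}
s'=c\,g(\gamma',Y),\qquad Y'=-s\,\gamma'.
\end{equation}
It is linear, so it has a solution on $[0,1]$ for every initial value $(s(0),Y(0))$.

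\begin{lem}\label{law}
For every solution of \eqref{ode}, the two functions
$$G=s^2+c\,g(Y,Y)\qquad\text{and}\qquad Q=DD\alpha(Y,Y)+2s\,D\alpha(Y)+2\alpha\,G$$
are constant along $\gamma$.
\end{lem}

\noindent{\bf Proof.} By \eqref{ode}, $G'=2cs\,g(\gamma',Y)-2cs\,g(\gamma',Y)=0$. By \eqref{one} and \eqref{ode},
\begin{align*}
\bigl(DD\alpha(Y,Y)\bigr)'&=-2c\,\alpha'\,g(Y,Y)-2c\,g(\gamma',Y)\,D\alpha(Y)-2s\,DD\alpha(\gamma',Y),\\
\bigl(2s\,D\alpha(Y)\bigr)'&=-2s^2\alpha'+2c\,g(\gamma',Y)\,D\alpha(Y)+2s\,DD\alpha(\gamma',Y).
\end{align*}
The sum of these two lines is $-2\alpha'G$, so $Q'=0$. \qed

\begin{cor}\label{jet}
If $D\alpha$ and $DD\alpha$ both vanish at a point $m$, then $\alpha$ is constant.
\end{cor}

\noindent{\bf Proof.} Join an arbitrary point $x$ to $m$, and solve \eqref{ode} with $s(0)=1$ and $Y(0)=0$. Then $G=1$ and $2\alpha(x)=Q(0)=Q(1)=2\alpha(m)$. \qed

\medskip
\noindent{\bf Proof of proposition \ref{definite}.}
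Let $\alpha$ attain its minimum at $p$ and its maximum at $q$, and let $v\in T_pM$. Join $p$ to $q$, solve \eqref{ode} with $s(0)=0$ and $Y(0)=v$, and put $w=Y(1)$. Then $G=c\,g(v,v)$. Since $D\alpha$ vanishes at $p$ and $q$, the equality $Q(0)=Q(1)$ reads
$$DD\alpha_p(v,v)-DD\alpha_q(w,w)=2\bigl(\alpha(q)-\alpha(p)\bigr)\,c\,g(v,v).$$
As $DD\alpha_p\ge0$ and $DD\alpha_q\le0$, we get, for every $v\in T_pM$,
\begin{equation}\label{ineq}
0\le DD\alpha_p(v,v)\le2\bigl(\alpha(q)-\alpha(p)\bigr)\,c\,g(v,v).
\end{equation}
If $c=0$, this gives $DD\alpha_p=0$, contradicting corollary \ref{jet}. So $c\cdot g$ is nondegenerate. Since $\alpha(q)>\alpha(p)$, \eqref{ineq} shows that it is positive definite at $p$. The signature is constant on the connected manifold $M$, so $c\cdot g$ is positive definite everywhere. \qed

\begin{rema}\label{cone}
For $c=1$, the system \eqref{ode} says that $s\,\partial_r+Y$ is parallel along the curve $(1,\gamma)$ in the cone. Then $G$ and $Q$ are the values on this vector of the cone metric and of the Hessian of $r^2\alpha$. Lemma \ref{law} is thus a form of Gallot's observation that this Hessian is parallel, see \cite{Ga} and \cite[Proposition 3.1]{MM}. A version in terms of tractors is given in \cite{GM}, and a statement close to corollary \ref{jet} in \cite[\S2]{Mo}.
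\end{rema}

\section{Convexity along the gradient flow and the proof of Theorem \ref{pr}.}\label{curvature}

Let now $g$ be Riemannian, and let $\alpha$ solve \eqref{one} with $c=1$. Denote by $V$ the gradient of $\alpha$. With the convention $R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$, put
$$W(X,Y)Z=R(X,Y)Z-g(Y,Z)X+g(X,Z)Y.$$
The metric has constant curvature $1$ exactly when $W=0$. The tensor $W$ has the algebraic symmetries of $R$. Since $DW=DR$, it also satisfies the second Bianchi identity. We regard it as a $2$-form with values in the endomorphisms of $TM$, and write $\langle\ ,\ \rangle$ and $|\ |$ for the scalar product and the norm that $g$ induces on tensors.

\begin{prop}\label{key}
The second derivative of $|W|^2$ along the flow of $V$ is
\begin{equation}\label{convex}
V\bigl(V(|W|^2)\bigr)=4\,|D_VW|^2+8\,|V|^2\,|W|^2 .
\end{equation}
\end{prop}

\noindent{\bf Proof.} Let $H$ be the self-adjoint endomorphism given by $HX=D_XV$. Equation \eqref{one} reads
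\begin{equation}\label{DH}
(D_XH)Y=-2g(V,X)Y-g(V,Y)X-g(X,Y)V.
\end{equation}
Hence $R(X,Y)V=(D_XH)Y-(D_YH)X=g(Y,V)X-g(X,V)Y$, that is, $W(X,Y)V=0$. By the symmetry in pairs,
\begin{equation}\label{null}
W(V,\cdot)=0 .
\end{equation}

For an endomorphism $A$ and an endomorphism-valued $2$-form $F$, write
$$(A\cdot F)(X,Y)=F(AX,Y)+F(X,AY).$$
The map $F\mapsto H\cdot F$ is self-adjoint: in an orthonormal basis with $He_i=\lambda_ie_i$, it multiplies $F(e_i,e_j)$ by $\lambda_i+\lambda_j$.

Differentiating \eqref{null} gives $(D_XW)(V,Y)=-W(HX,Y)$. So, by the second Bianchi identity,
$$(D_VW)(X,Y)=(D_XW)(V,Y)-(D_YW)(V,X)=-W(HX,Y)-W(X,HY),$$
that is,
\begin{equation}\label{first}
D_VW=-H\cdot W.
\end{equation}
By \eqref{DH}, $(D_VH)X=-2|V|^2X-2g(V,X)V$, so \eqref{null} gives $(D_VH)\cdot W=-4|V|^2W$. Differentiating \eqref{first} along $V$ therefore yields
$$D_V(D_VW)=4|V|^2W-H\cdot D_VW.$$
Take the scalar product with $W$. By self-adjointness and \eqref{first},
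$$\langle D_V(D_VW),W\rangle=4|V|^2|W|^2-\langle D_VW,H\cdot W\rangle=4|V|^2|W|^2+|D_VW|^2.$$
Since $V(V(|W|^2))=2\langle D_V(D_VW),W\rangle+2|D_VW|^2$, this proves \eqref{convex}. \qed

\medskip
\noindent{\bf Proof of theorem \ref{pr}.}
By proposition \ref{definite}, $c\neq0$ and $c\cdot g$ is Riemannian. It has the same Levi-Civita connection as $g$, so after replacing $g$ by $c\cdot g$ we may suppose that $g$ is Riemannian and $c=1$.

As $M$ is closed, the integral curves of $V$ are defined on $\R$, and $|W|^2$ is bounded. By \eqref{convex}, $|W|^2$ is convex along each of these curves. A bounded convex function on $\R$ is constant, so both sides of \eqref{convex} vanish, and $|V|\,|W|=0$ on $M$.

If $W$ were nonzero at some point, then $V$ would vanish near that point, and $\alpha$ would be constant by corollary \ref{jet}. Hence $W=0$, and the curvature is constant and equal to $1$. \qed

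\begin{rema}
Compactness served only to provide the two extrema of $\alpha$, the completeness of the vector field $V$ and the bound on $|W|$. The version of the Riemannian theorem in \cite{Ga,Ta} that assumes only completeness of the metric is not part of theorem \ref{pr}, and we do not reprove it here.
\end{rema}

\end{document}
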